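\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Optimal times for unimodality of free and classical Brownian motions with initial distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that free Brownian motion whose initial distribution has support of diameter $D$ is unimodal, and even log-concave, at all times $t\ge D^2$. This bound is optimal and solves a problem of Hasebe and Ueda. We extend the unimodality bound to initial distributions with monotone tails. It follows that an arbitrary initial distribution leads to large time unimodality if and only if the law at some time has monotone tails. For classical Brownian motion we obtain the same characterization, and the optimal time in terms of the sub-Gaussian norm of the initial distribution.
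\end{abstract}

\tableofcontents

\section{Introduction}

We say that a probability measure on $\R$ is {\it monotone outside $[a,b]$} if it has a non-decreasing density on $(-\infty,a)$ and a non-increasing density on $(b,\infty)$. These densities may vanish, and nothing is required on $[a,b]$. The measure has {\it monotone tails} if this holds for some $a\le b$, and it is {\it unimodal} if we can take $a=b$. Selfdecomposable distributions are unimodal, both in classical probability \cite{Yam} and in free probability \cite{HT}, and free L\'evy processes with boundedly supported L\'evy measure are unimodal at large times \cite{HS}. Hasebe and Ueda \cite{HU} studied the effect of an initial distribution $\mu$. The laws of classical and free Brownian motions at time $t$ are then $\mu*N(0,t)$ and $\mu\boxplus S(0,t)$, where $S(0,t)$ is the centered semicircle distribution of variance $t$. They proved that if the support of $\mu$ has finite diameter $D_\mu$, then $\mu\boxplus S(0,t)$ is unimodal for $t\ge 4D_\mu^2$. They also showed that no moment condition can replace compactness of the support. Multiplicative versions of these results were given in \cite{HU2,HUW}. The following questions are Problems 3.3 and 1.1 of \cite{HU}.

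\begin{problem}\label{prob}
\begin{enumerate}[\rm(1)]
\item Find the least constant $C$ such that $t\ge CD_\mu^2$ always implies the unimodality of $\mu\boxplus S(0,t)$.
\item Describe the measures $\mu$ for which $\mu\boxplus S(0,t)$ is unimodal at all large times.
\end{enumerate}
\end{problem}

To our knowledge the bound $C\le4$ has not been improved. We show that $C=1$, and that much more than unimodality holds from that time on (Theorem \ref{thm:compact} and Proposition \ref{prop:rigid}).

\begin{theorem}\label{intro1}
Let $\mu$ be a compactly supported probability measure.
\begin{enumerate}[\rm(1)]
\item If $t>0$ and $t\ge D_\mu^2$, then the cube root of the density of $\mu\boxplus S(0,t)$ is concave on its support, which is an interval. In particular $\mu\boxplus S(0,t)$ is log-concave and unimodal.
\item The supremum of the times at which $\mu\boxplus S(0,t)$ is not unimodal equals $D_\mu^2$ if and only if $\mu=\frac12(\delta_a+\delta_b)$ for some $a,b\in\R$.
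\end{enumerate}
\end{theorem}

This is the free counterpart of the known fact that $\mu*N(0,t)$ is log-concave for $t\ge D_\mu^2/4$; see \cite{LV,BGMZ} and the survey in \cite[Section 1.1]{BP}.

The optimal bound extends to unbounded supports, and the extension gives an answer to Problem \ref{prob}~(2). No moment assumption is needed (Theorems \ref{thm:tails} and \ref{thm:char}, Example \ref{ex:sharp}).

\begin{theorem}\label{intro2}
Let $\mu$ be a probability measure on $\R$.
\begin{enumerate}[\rm(1)]
\item If $\mu$ is monotone outside $[a,b]$ and $q:=\mu([a,b])\ge\frac{99}{100}$, then $\mu\boxplus S(0,t)$ is unimodal for $t\ge (b-a)^2/q$. The bound is optimal for each such $q$.
\item The measure $\mu\boxplus S(0,t)$ is unimodal for all large $t$ if and only if it has monotone tails for some $t\ge0$.
\end{enumerate}
\end{theorem}

Free Brownian motion can lose unimodality \cite[Lemma 3.9]{HU}. Theorem \ref{intro2} shows that the loss is always temporary: the law is either never unimodal or unimodal at all large times.

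For classical Brownian motion, \cite[Theorem 4.3]{HU} gives unimodality for $t\ge 36\log(2\alpha)/\epsilon$ when $\int e^{\epsilon x^2}d\mu(x)\le\alpha$. We sharpen this as follows (Section \ref{sec:classical}).

\begin{theorem}\label{intro3}
Let $\mu$ be a probability measure on $\R$.
\begin{enumerate}[\rm(1)]
\item If $\int e^{\epsilon x^2}d\mu(x)\le\alpha$, where $\epsilon>0$ and $\alpha>1$, then $\mu*N(0,t)$ is unimodal for
\begin{equation}\label{eq:ctime}
t\ge\frac1\epsilon\max\Bigl\{\log\alpha,\ \frac12+\frac{\log\alpha}{16}\Bigr\}.
\end{equation}
This time is optimal for every $\alpha\ge e^{8/15}=1.70\ldots$, and it is within a factor $17/16$ of the optimal time for the remaining $\alpha$.
\item The measure $\mu*N(0,t)$ is unimodal for all large $t$ if and only if it has monotone tails for some $t\ge0$.
\end{enumerate}
\end{theorem}

Taking $\alpha=2$, we see that the optimal time in terms of the sub-Gaussian norm $\|\mu\|_{\psi_2}=\inf\{c>0:\int e^{x^2/c^2}d\mu(x)\le2\}$ is $(\log2)\|\mu\|_{\psi_2}^2$. Here unimodality cannot be strengthened to log-concavity, by \cite[Theorem 1.1]{BP}.

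Section \ref{sec:prelim} recalls Biane's density formula and proves two lemmas. Section \ref{sec:free} treats the free case and Section \ref{sec:classical} the classical case. As in the classical log-concavity estimate of \cite{BGMZ}, we express derivatives of the density through a tilted version of $\mu$. In the free case the time $t$ is itself a ratio of moments of the tilted measure, and a fourth moment inequality compares this ratio with $D_\mu^2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Biane's density formula}\label{sec:Biane}

We refer to \cite{BV} for the free convolution $\boxplus$. Let $\mu$ be a probability measure on $\R$. We write $\mu_t=\mu\boxplus S(0,t)$ and $\mu_0=\mu$, so that $(\mu_{t'})_t=\mu_{t'+t}$. For $u\in\R$, $v\ge0$ and $t>0$ put
\[
\xi(u,v)=\int_\R\frac{d\mu(x)}{(x-u)^2+v^2},\qquad v_t(u)=\inf\Bigl\{v\ge0:\xi(u,v)\le\frac1t\Bigr\},
\]
\[
U_t=\{u:v_t(u)>0\}=\Bigl\{u:\xi(u,0)>\frac1t\Bigr\},\qquad H_t(z)=z+t\int_\R\frac{d\mu(x)}{z-x}.
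\]
For $v>0$, the numbers $\xi(u,v)-1/t$ and $v_t(u)-v$ have the same sign. Biane \cite{Bia} proved that $v_t$ is continuous, that $\psi_t(u):=H_t(u+\ii v_t(u))$ is an increasing homeomorphism of $\R$, and that $\mu_t$ has the continuous density $p_t$ determined by
\begin{equation}\label{eq:Biane}
p_t(\psi_t(u))=\frac{v_t(u)}{\pi t},\qquad u\in\R.
\end{equation}

When we study a point $(u,v)$ with $v>0$, we may replace $\mu$ by its image under $x\mapsto(x-u)/v$. This divides lengths by $v$, divides times and $1/\xi$ by $v^2$, and moves the point to $(0,1)$. We call this {\it normalizing at $(u,v)$}. With the notation
\[
s=s(x)=\frac1{1+x^2},
\]
we have
\begin{equation}\label{eq:xi}
\xi(0,1)=\int s\,d\mu,\qquad \partial_u\xi(0,1)=2\int xs^2\,d\mu,\qquad \partial_u^2\xi(0,1)=2\int(3-4s)s^2\,d\mu.
\end{equation}

\begin{example}\label{ex:Ber}
By \cite[Example 2.1]{HU} and scaling, $\frac12(\delta_a+\delta_b)\boxplus S(0,t)$ is unimodal exactly when $t\ge(b-a)^2$. Hence $C\ge1$ in Problem \ref{prob}. (The bound $C\ge2$ stated after Problem 3.3 in the preprint of \cite{HU} is a slip. It is deduced from this example with $b-a=2$ and threshold $4$, which gives $C\ge1$.)
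\end{example}

\subsection{A criterion for unimodality}

Put
\[
T(\mu)=\sup\{t>0:\mu_t\text{ is not unimodal}\},\qquad \sup\emptyset:=0.
\]
We call $(u,v)$ a {\it valley} if $v>0$ and $u$ is a local minimum point of $\xi(\cdot,v)$. The next lemma is a variant of the level set criterion \cite[Lemma 3.1]{HU}, whose idea goes back to Haagerup and Thorbj{\o}rnsen \cite{HT14}.

\begin{lemma}\label{lem:valley}
For $t>0$, the measure $\mu_t$ fails to be unimodal if and only if there are $v>0$ and $u_1<u_2<u_3$ such that
\begin{equation}\label{eq:triple}
\xi(u_2,v)<\frac1t<\min\{\xi(u_1,v),\xi(u_3,v)\}.
\end{equation}
Moreover $T(\mu)$ is the supremum of $1/\xi$ over all valleys, and $\mu_t$ is unimodal for every positive $t\ge T(\mu)$.
\end{lemma}

\begin{proof}
A continuous density $p$ fails to be unimodal exactly when $p(x_2)<\min\{p(x_1),p(x_3)\}$ for some $x_1<x_2<x_3$. For $p_t$, by \eqref{eq:Biane}, this means that $v_t(u_2)<v<\min\{v_t(u_1),v_t(u_3)\}$ for some $v>0$ and $u_1<u_2<u_3$. This is \eqref{eq:triple}.

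If \eqref{eq:triple} holds, then minimizing $\xi(\cdot,v)$ over $[u_1,u_3]$ gives a valley at which $1/\xi>t$. Conversely, let $(u,v)$ be a valley. The function $\xi(\cdot,v)$ is real analytic and not constant, so the local minimum is strict. Hence \eqref{eq:triple} holds with $u_2=u$ for all $t$ slightly smaller than $1/\xi(u,v)$. The remaining assertions follow.
\end{proof}

\subsection{Two moment inequalities}

For a bounded real random variable $X$ we use throughout the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
m=\E X,\qquad \sigma^2=\operatorname{Var}X,\qquad A=1+m^2,\\
N=\E[1+X^2]=A+\sigma^2,\qquad M=\E[(1+X^2)^2],\qquad g=\E\frac1{X-\ii}.
\end{gathered}
\end{equation}
Recall Popoviciu's inequality: a distribution on an interval of length $D$ has variance at most $D^2/4$. Part (1) below is the source of the optimal constant. Part (2) is a Weyl circle of the moment problem (see \cite{Akh}), and we include its short proof.

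\begin{lemma}\label{lem:moment}
Suppose that $X$ takes values in an interval of length $D$. Then
\begin{enumerate}[\rm(1)]
\item $\displaystyle M\le N\Bigl(D^2+N-\frac{4\sigma^2}{A}\Bigr)$;
\item $\displaystyle g=\frac{m+\ii}{N}+\frac{\sigma^2}{2N}(\ii+\zeta)$ for some $\zeta\in\mathbb C$ with $|\zeta|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear if $\sigma=0$, so let $\sigma>0$.

(1) Put $Y=X-m$, $k=\E[Y^3]/\sigma^2$ and
\[
W=\frac{\E[(Y^2-kY-\sigma^2)^2]}{\sigma^2}=\frac{\E[Y^4]}{\sigma^2}-\sigma^2-k^2\ge0.
\]
Under the probability measure with density $\frac12(1+Y^2/\sigma^2)$, the variable $Y$ has mean $k/2$ and second moment $\sigma^2+(k^2+W)/2$. Popoviciu's inequality for this measure gives
\begin{equation}\label{eq:Pop}
D^2\ge4\sigma^2+k^2+2W.
\end{equation}
On the other hand,
\[
M-N^2=\operatorname{Var}(2mY+Y^2)=\sigma^2(k+2m)^2+\sigma^2W.
\]
The Cauchy--Schwarz inequality gives $(k+2m)^2\le(\sigma^2+A)(k^2/\sigma^2+4m^2/A)$. Using $\sigma^2\le N$, $m^2/A=1-1/A$ and \eqref{eq:Pop}, we obtain
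\[
M-N^2\le N\Bigl(k^2+4\sigma^2-\frac{4\sigma^2}A+W\Bigr)\le N\Bigl(D^2-\frac{4\sigma^2}{A}\Bigr).
\]

(2) We have $\E[(X-m)((X-\ii)^{-1}-g)]=1-(m-\ii)g$ and $\E|X-\ii|^{-2}=\im g$. The Cauchy--Schwarz inequality therefore gives $|1-(m-\ii)g|^2\le\sigma^2(\im g-|g|^2)$, that is,
\[
N|g|^2-2m\re g-(2+\sigma^2)\im g+1\le0.
\]
This describes the disc with center $(m+\ii+\ii\sigma^2/2)/N$ and radius $\sigma^2/(2N)$.
\end{proof}

\section{Free Brownian motion}\label{sec:free}

\subsection{Log-concavity for compactly supported initial distributions}

\begin{theorem}\label{thm:compact}
Let $\mu$ be compactly supported, and let $t>0$ satisfy $t\ge D_\mu^2$. Then $\{p_t>0\}$ is an interval and $p_t^{1/3}$ is concave on its closure. In particular $\mu_t$ is log-concave and unimodal.
\end{theorem}

\begin{proof}
Let $[a,b]$ be the convex hull of the support, and write $D=D_\mu=b-a$. Suppose that $D>0$ and $u\in[a,b]$. Then $|x-u|\le D$ on the support, and the inequality is strict on a set of positive measure. Thus
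\begin{equation}\label{eq:nogap}
\xi(u,0)>\frac1{D^2},\qquad u\in[a,b].
\end{equation}
Hence $[a,b]\subset U_t$, and this is also true if $D=0$. The function $\xi(\cdot,0)$ is increasing on $(-\infty,a)$ and decreasing on $(b,\infty)$. So $U_t$ is an interval, and so is $\{p_t>0\}=\psi_t(U_t)$.

Fix $u_0\in U_t$ and normalize at $(u_0,v_t(u_0))$, so that $\int s\,d\mu=1/t$. It suffices to show that $(p_t^{1/3})''(x_0)\le0$ at $x_0=H_t(\ii)$. Let $X$ have the distribution $Z^{-1}s^2\,d\mu$, where $Z=\int s^2\,d\mu$. In the notation \eqref{eq:notation} we have $N=1/(tZ)$ and $M=1/Z=tN$. Lemma \ref{lem:moment}~(1) thus reads $t\le D^2+N-4\sigma^2/A$. Since $t\ge D^2$, we get
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\sigma^2}{N}\le\min\Bigl\{1,\frac A4\Bigr\}.
\end{equation}

Next we compute derivatives. For any continuous $\varphi$ we have $t\int\varphi\,d\mu=\E[(1+X^2)^2\varphi(X)]/N$. Therefore
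\begin{align*}
H_t'(\ii)&=1-\frac{\E[(X+\ii)^2]}N=\frac{2(1-\ii m)}N,\\
H_t''(\ii)&=-\frac2N\,\E\frac{(X+\ii)^2}{X-\ii}=-\frac2N(m+3\ii-4g).
\end{align*}
As $H_t'(\ii)\ne0$, the map $H_t$ has a holomorphic local inverse $\omega$ with $\omega(x_0)=\ii$. By continuity of $v_t$ we have $\omega(\psi_t(u))=u+\ii v_t(u)$ for $u$ near $0$. So $V(x):=\im\omega(x)$ equals $\pi tp_t(x)$ for real $x$ near $x_0$. From $\omega'=1/H_t'$ and $\omega''=-H_t''/(H_t')^3$ we obtain $V(x_0)=1$ and
\begin{equation}\label{eq:V}
V'(x_0)=\frac{Nm}{2A},\qquad V''(x_0)=\frac{N^2}{4A^3}\im\bigl[(m+3\ii-4g)(1+\ii m)^3\bigr].
\end{equation}
Since $(1+\ii m)^3=1-3m^2+\ii(3m-m^3)$, we have
\[
\im[(m+3\ii)(1+\ii m)^3]=3-6m^2-m^4,\qquad \im[(m+\ii)(1+\ii m)^3]=A(1-m^2).
\]
Lemma \ref{lem:moment}~(2) and the relation $A/N=1-\kappa$ now give
\begin{align*}
\im[g(1+\ii m)^3]&\ge(1-\kappa)(1-m^2)+\frac\kappa2\bigl(1-3m^2-A^{3/2}\bigr)\\
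&=1-m^2-\frac\kappa2\bigl(A+A^{3/2}\bigr).
\end{align*}
So the imaginary part in \eqref{eq:V} is at most $2\kappa(A+A^{3/2})-A^2$. Writing $\rho=\sqrt A\ge1$, we arrive at
\[
3(V^{1/3})''(x_0)=V''(x_0)-\frac23V'(x_0)^2\le\frac{N^2}{4A^2}\Bigl[2\kappa(1+\rho)-\rho^2-\frac23(\rho^2-1)\Bigr].
\]
We bound the bracket by \eqref{eq:kappa}. If $\rho\le2$, then $\kappa\le\rho^2/4$ shows that it is at most
\[
\frac16(\rho-1)(\rho-2)(3\rho+2)\le0.
\]
If $\rho\ge2$, then $\kappa\le1$ shows that it is at most $-\frac13(\rho-2)(5\rho+4)\le0$. This proves the concavity of $p_t^{1/3}$. A positive concave function is log-concave, so the last assertion follows.
\end{proof}

Together with Example \ref{ex:Ber}, this gives $C=1$. There are no other extremal measures.

\begin{proposition}\label{prop:rigid}
If $\mu$ is compactly supported and is not of the form $\frac12(\delta_a+\delta_b)$ with $a\le b$, then $T(\mu)<D_\mu^2$.
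\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Suppose that $T(\mu)=D^2>0$. By Lemma \ref{lem:valley} there are valleys $(u_n,v_n)$ with $\xi(u_n,v_n)\to1/D^2$. We have $u_n\in[a,b]$, because $\partial_u\xi$ does not vanish for $u\notin[a,b]$. The sequence $v_n$ is bounded, because $\xi(u,v)\le1/v^2$. Let $(u,v)$ be a limit point. Fatou's lemma gives $\xi(u,v)\le1/D^2$, so $v>0$ by \eqref{eq:nogap}. By continuity, $\xi=1/D^2$, $\partial_u\xi=0$ and $\partial_u^2\xi\ge0$ at $(u,v)$.

Normalize at this point, take $t=D^2$, and define $X$ as before. By \eqref{eq:xi} we have $m=0$ and $\E s(X)\le3/4$. By \eqref{eq:kappa} we have $N\le4/3$. So equality holds in Jensen's inequality $\E s(X)\ge1/N$, and $X^2$ is constant. As $\E X=0$, the law of $X$ is a symmetric two-point distribution, and hence so is $\mu$.
\end{proof}

\subsection{Initial distributions with monotone tails}

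Mass that is spread thinly outside an interval delays unimodality, as the following example shows.

\begin{example}\label{ex:sharp}
Let $a<b$, $0<q\le1$ and $0<t<(b-a)^2/q$. By Example \ref{ex:Ber} and Lemma \ref{lem:valley}, the measure $\beta=\frac12(\delta_a+\delta_b)$ satisfies \eqref{eq:triple} at time $qt$. Let $\mu=q\beta+(1-q)\nu_L$, where $\nu_L$ is uniform on $(b,b+L)$. As $L\to\infty$, the function $\xi$ of $\mu$ converges pointwise on $\{v>0\}$ to $q$ times that of $\beta$. So for large $L$ the measure $\mu$ satisfies \eqref{eq:triple} at time $t$, and $\mu_t$ is not unimodal. Note that $\mu$ is monotone outside $[a,b]$ and $\mu([a,b])=q$.
\end{example}

We show that this is the worst case when $q$ is close to $1$. We use Khintchine's representation of monotone densities. If $\mu$ has a non-increasing density on $(r,\infty)$, then this density equals $\lambda((x,\infty))$ a.e.\ for a positive measure $\lambda$ on $(r,\infty)$. Hence, for bounded Borel $\varphi$,
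\begin{equation}\label{eq:Khin}
\int_{(r,\infty)}\varphi\,d\mu=\int_{(r,\infty)}\Bigl(\int_r^y\varphi(x)\,dx\Bigr)d\lambda(y).
\end{equation}

\begin{theorem}\label{thm:tails}
Let $\mu$ be monotone outside a compact interval $I$ of length $D\ge0$, and suppose that $q:=\mu(I)\ge\frac{99}{100}$. Then $\mu_t$ is unimodal for $t\ge D^2/q$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:compact} we may assume that $q<1$. By Lemma \ref{lem:valley} it suffices to show that there is no valley with $D^2\xi\le q$. Suppose that there is one, and normalize at it. After a reflection if necessary, $I=[-\ell,r]$ with $\ell\ge|r|$. Put $J=\R\setminus I$. By \eqref{eq:xi},
\begin{equation}\label{eq:three}
\int xs^2\,d\mu=0,\qquad\int(3-4s)s^2\,d\mu\ge0,\qquad D^2\int s\,d\mu\le q.
\end{equation}
Since $s\ge s(\ell)$ on $I$, the last condition gives $(\ell+r)^2=D^2\le1+\ell^2$. Hence
\begin{equation}\label{eq:lr}
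\ell r\le\tfrac12.
\end{equation}

{\bf Case 1: $\ell\le3$.} Let $X$ have the distribution $Z^{-1}s^21_I\,d\mu$, where $Z=\int_Is^2\,d\mu$. We use the notation \eqref{eq:notation} and put $B=Z^{-1}\int_Js\,d\mu>0$. Then $M=q/Z$, and $M\le10N$ because $|X|\le3$. So $\mu(J)/Z\le M/99\le10N/99$. We have the elementary bounds
\[
|x|s\le\frac12,\qquad |x|s^2\le\frac13,\qquad (3-4s)s\le\frac9{16},\qquad (3-4s)s^2\le\frac14.
\]
Splitting the first two integrals in \eqref{eq:three} over $I$ and $J$, and using Jensen's inequality, we get
\begin{align}
|m|&=\frac1Z\Bigl|\int_Jxs^2\,d\mu\Bigr|\le\min\Bigl\{\frac B2,\frac N{29}\Bigr\},\label{eq:m}\\
\frac4N-3&\le4\,\E s(X)-3\le\frac1Z\int_J(3-4s)s^2\,d\mu\le\min\Bigl\{\frac{9B}{16},\frac N{39}\Bigr\}.\label{eq:N}
\end{align}
From $\E[(X+\ell)(r-X)]\ge0$, \eqref{eq:lr} and \eqref{eq:m} we obtain
\[
N\le1+\ell r+(r-\ell)m\le\frac32+\frac{6N}{29},
\]
so $N<2$. Then \eqref{eq:m} gives $|m|<0.07$, and \eqref{eq:N} gives $N>1.31$.

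The third condition in \eqref{eq:three} says that $D^2(N+B)\le M$. Combining it with Lemma \ref{lem:moment}~(1), \eqref{eq:m} and \eqref{eq:N}, we find
\[
D^2B\le N\Bigl(N-\frac{4(N-A)}A\Bigr)=N^2\Bigl(\frac4N-3+\frac{4m^2}A\Bigr)\le N^2B\Bigl(\frac9{16}+2|m|\Bigr).
\]
Thus $D^2\le0.7025N^2$. On the other hand, $D^2\ge4\sigma^2=4(N-1-m^2)\ge4N-4.02$. The concave function $4N-4.02-0.7025N^2$ is positive at $N=1.31$ and at $N=2$, hence also in between. This is a contradiction.

{\bf Case 2: $\ell>3$.} We contradict \eqref{eq:three} by showing that $\int xs^2\,d\mu<0$. The left tail contributes at most $0$ to this integral. Let $P=\int_{(r,\infty)}xs^2\,d\mu$ be the contribution of the right tail, and put $\gamma=\max\{-r,0\}$. We claim that
\begin{equation}\label{eq:P}
P\le\frac{s(\gamma)}2\int_Js\,d\mu,\qquad\text{and}\qquad P\le\frac{(1-q)s(\gamma)}{8\gamma}\quad\text{if }\gamma>0.
\end{equation}
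If $\gamma=0$, this follows from $xs\le1/2$. If $\gamma>0$, then $r=-\gamma$ and
\[
\int_r^yxs^2\,dx=\frac{s(\gamma)-s(y)}2=\frac{s(\gamma)}2\cdot\frac{y^2-\gamma^2}{1+y^2}.
\]
For $y>r$ this is positive only when $y>\gamma$, and then
\[
\frac{y^2-\gamma^2}{1+y^2}\le\frac{y^2}{1+y^2}=\int_0^y2xs^2\,dx\le\int_r^ys\,dx,\qquad
\frac{y^2-\gamma^2}{1+y^2}\le(y-r)\frac{y-\gamma}{y^2}\le\frac{y-r}{4\gamma}.
\]
Now \eqref{eq:P} follows from \eqref{eq:Khin}.

Suppose first that $\gamma\ge\ell/8$, so that $I=[-\ell,-\gamma]$. The function $zs(z)^2$ increases and then decreases on $(0,\infty)$, so its minimum on $[\gamma,\ell]$ is attained at an endpoint. Since $\gamma\ge3/8$ and $3<\ell\le8\gamma$,
\[
\gamma s(\gamma)^2\ge\frac9{73}\cdot\frac{s(\gamma)}\gamma,\qquad
\ell s(\ell)^2\ge\frac9{10}\cdot\frac{s(\ell)}\ell\ge\frac9{10}\cdot\frac{s(\gamma)}{512\gamma}\ge\frac{s(\gamma)}{570\gamma}.
\]
The second bound in \eqref{eq:P} then gives
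\[
\int xs^2\,d\mu\le\frac{s(\gamma)}\gamma\Bigl(\frac{1-q}8-\frac q{570}\Bigr)<0.
\]

Suppose next that $\gamma<\ell/8$. Then $D\ge\ell-\gamma$, so $D^2\ge\frac34\ell^2>1$. By \eqref{eq:three} we have $\int_Js\,d\mu\le\int_I(D^{-2}-s)\,d\mu$. The first bound in \eqref{eq:P} therefore gives
\[
\int xs^2\,d\mu\le\int_I\Bigl[xs^2+\frac{s(\gamma)}2\Bigl(\frac1{D^2}-s\Bigr)\Bigr]d\mu=\frac{s(\gamma)}{2D^2}\int_I\Phi\,s^2\,d\mu,
\]
where
\[
\Phi(x)=2(1+\gamma^2)D^2x+(1+x^2)(1+x^2-D^2).
\]
It remains to check that $\Phi<0$ on $I$. If $x\in I$ and $x\ge0$, then $\gamma=0$, $D>3$, and $x\le1/6$ by \eqref{eq:lr}. So $\Phi(x)\le D^2/3+(37/36)^2-D^2<0$. If $x=-z$ with $0<z\le\ell$, then $1+z^2\le\frac{10}9\ell^2$ and
\[
\frac{1+z^2-D^2}z=z-\frac{D^2-1}z\le\frac{1+\ell^2-D^2}\ell\le\frac13+2\gamma\le\frac43(1+\gamma^2).
\]
Hence $\Phi(-z)\le z\ell^2(1+\gamma^2)\bigl(\frac{40}{27}-\frac32\bigr)<0$. This completes the proof.
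\end{proof}

\begin{remark}
Some lower bound on $q$ is necessary. By \cite[Lemma 3.9]{HU} there is a unimodal $\mu$ with $T(\mu)>0$, whereas $D^2/q\to0$ along intervals centered at the mode and shrinking to it.
\end{remark}

\subsection{Characterization of large time unimodality}

We can now treat an arbitrary initial distribution. Condition (4) below is stated directly in terms of $\mu$, and it involves only a single level curve of $\xi$ near infinity.

\begin{theorem}\label{thm:char}
For a probability measure $\mu$ on $\R$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\mu_t$ is unimodal for all sufficiently large $t$.
\item $\mu_t$ is unimodal for some $t\ge0$.
\item $\mu_t$ has monotone tails for some $t\ge0$.
\item There are $\delta,K>0$ such that $u\,\partial_u\xi(u,v)\le0$ whenever $|u|\ge K$, $v>0$ and $\xi(u,v)=\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
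The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are trivial. Suppose that $\mu_{t_0}$ is monotone outside a compact interval $I$. This remains true when $I$ is enlarged, so we may assume that $\mu_{t_0}(I)\ge\frac{99}{100}$. Theorem \ref{thm:tails} applied to $\mu_{t_0}$ shows that $\mu_{t_0+t}$ is unimodal for all large $t$. Thus (3) implies (1).

Let $t=1/\delta$. On $U_t$ the implicit function theorem gives $v_t'=-\partial_u\xi/\partial_v\xi$, which has the sign of $\partial_u\xi$. The function $v_t$ is continuous, non-negative, and zero outside $U_t$. So the inequality in (4) holds exactly when $v_t$ is non-decreasing on $(-\infty,-K]$ and non-increasing on $[K,\infty)$. By \eqref{eq:Biane}, condition (4) thus says that $\mu_t$ has monotone tails for some $t>0$. Hence (1) $\Rightarrow$ (4) $\Rightarrow$ (3).
\end{proof}

The times in Theorems \ref{thm:compact} and \ref{thm:tails} are optimal, but we do not claim this for the auxiliary constants $1/3$ and $99/100$.

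\begin{problem}
Find the largest exponent that can replace $1/3$ in Theorem \ref{thm:compact}, and the smallest mass that can replace $99/100$ in Theorem \ref{thm:tails}.
\end{problem}

\section{Classical Brownian motion}\label{sec:classical}

\subsection{Sub-Gaussian initial distributions}

We begin with two lower bounds for the time.

\begin{example}\label{ex:classical}
Let $\epsilon>0$ and $\alpha>1$.

(1) The measure $\mu=\frac12(\delta_{-a}+\delta_a)$ with $a^2=(\log\alpha)/\epsilon$ satisfies $\int e^{\epsilon x^2}d\mu=\alpha$. For $t<(\log\alpha)/\epsilon$ the density of $\mu*N(0,t)$ has a strict local minimum at $0$, so it is not unimodal (cf.\ \cite[Example 4.1]{HU}).

(2) There is a measure $\mu$ with $\int e^{\epsilon x^2}d\mu\le\alpha$ such that $\mu*N(0,t)$ is not unimodal at $t=1/(2\epsilon)$. By scaling we may take $\epsilon=1/2$ and $t=1$. Choose $a>0$ with $e^{a^2/2}<\alpha$, and for large $L$ put
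\[
\mu=(1-w)\delta_{-a}+w\delta_L,\qquad w=(\alpha-e^{a^2/2})e^{-L^2/2}.
\]
Then $\int e^{x^2/2}d\mu\le\alpha$. For large $L$, the function $f(x)=\int e^{-(x-y)^2/2}d\mu(y)$ satisfies $f'(0)<0$ and
\[
f'\Bigl(L-\frac a2\Bigr)=\frac{wa}2e^{-a^2/8}-(1-w)\Bigl(L+\frac a2\Bigr)e^{-(L+a/2)^2/2}>0.
\]
\end{example}

So no time smaller than $\epsilon^{-1}\max\{\log\alpha,1/2\}$ can replace the right side of \eqref{eq:ctime}. This proves the optimality assertions of Theorem \ref{intro3}~(1). The upper bound rests on the following pointwise inequality.

\begin{lemma}\label{lem:pointwise}
Let $0<b\le1$, $c\ge b^2/32$ and $\tau=\frac12+c$. For all $x,y\in\R$,
\begin{equation}\label{eq:pointwise}
\tau(y^2-1-x^2)\exp\Bigl(xy+\frac{1-y^2}2+cx^2\Bigr)\le e^{\tau(y^2-1)}-e^{\tau(b^2-1)}.
\end{equation}
\end{lemma}

\begin{proof}
If $b^2\le y^2\le1+x^2$, then the left side is non-positive and the right side is non-negative.

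Suppose that $R:=y^2-1-x^2>0$. Replacing $x,y$ by $|x|,|y|$ can only increase the left side, so we may assume that $y>x\ge0$. Put $\eta=1-(y-x)^2<1$. The exponent on the left equals $\eta/2+\tau x^2$, and $e^{\tau(b^2-1)}\le1$. So it suffices to prove that
\[
\tau Re^{\eta/2}\le e^{\tau R}-e^{-\tau x^2}.
\]
If $\eta\le0$, this follows from $\tau R\le e^{\tau R}-1$. If $0<\eta<1$, then $R+\eta=2x(y-x)\le2x$, so $x^2\ge(R+\eta)^2/4\ge R\eta$. By convexity of the exponential function,
\[
e^{\tau R}-e^{-\tau x^2}\ge\int_{-\tau R\eta}^{\tau R}e^z\,dz\ge\tau R(1+\eta)e^{\tau R(1-\eta)/2}\ge\tau R(1+\eta)\ge\tau Re^{\eta/2}.
\]

Suppose finally that $|y|<b$, and put $\theta=1-y^2/b^2\in(0,1]$. Both sides of \eqref{eq:pointwise} are negative. The right side is at least $-\tau(b^2-y^2)\ge-\tau\theta$, and $1-y^2\ge\theta$. So it suffices to prove that
\begin{equation}\label{eq:log}
\log\Bigl(1+\frac{x^2}\theta\Bigr)+\frac\theta2+cx^2\ge|xy|.
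\end{equation}
Put $w=b^2x^2/\theta$ and $L=\log(1+w)$. Then $|xy|=\sqrt{w\theta(1-\theta)}$, and the left side of \eqref{eq:log} is at least
\[
(1-\theta)L+\theta\Bigl(L+\frac12+\frac w{32}\Bigr)\ge\sqrt{\theta(1-\theta)\Bigl(4L^2+2L+\frac{Lw}8\Bigr)}.
\]
It remains to show that $4L^2+2L+Lw/8\ge w$, that is,
\[
(8-L)(e^L-1)\le32L^2+16L,\qquad L\ge0.
\]
This is trivial for $L\ge8$. The convex function $(e^L-1)/L$ is smaller than $4L+2$ at $L=0$ and at $L=4$, which settles the range $0\le L\le4$. For the remaining range consider $h(L)=(8-L)e^L/L^2$. On $[4,6]$ we have $h'/h=1-\frac2L-\frac1{8-L}\ge0$, so $h\le2e^6/36<32$. On $[6,8]$ we have $(8-L)e^L\le e^7$, so $h\le e^7/36<32$.
\end{proof}

\begin{theorem}\label{thm:classical}
If $\int e^{\epsilon x^2}d\mu(x)\le\alpha$, where $\epsilon>0$ and $\alpha>1$, then $\mu*N(0,t)$ is unimodal for all $t$ satisfying \eqref{eq:ctime}.
\end{theorem}

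\begin{proof}
Put $\tau=\epsilon t$. After a dilation by $1/\sqrt t$, we have $\int e^{\tau y^2}d\mu(y)\le\alpha$, and we must show that
\[
f(x)=\int_\R e^{-(x-y)^2/2}\,d\mu(y)
\]
is unimodal. Define $b>0$ by $\alpha=e^{\tau b^2}$. Condition \eqref{eq:ctime} gives $b\le1$ and $c:=\tau-\frac12\ge\tau b^2/16\ge b^2/32$. We integrate \eqref{eq:pointwise} with respect to $d\mu(y)$. The integral of the right side is non-positive, so
\[
f''(x)+2xf'(x)=e^{-x^2/2}\int_\R(y^2-1-x^2)e^{xy-y^2/2}\,d\mu(y)\le0,\qquad x\in\R.
\]
Thus $e^{x^2}f'(x)$ is non-increasing. In particular $f'$ never passes from a negative value to a positive one, and $f$ is unimodal.
\end{proof}

\subsection{Characterization of large time unimodality}

By the semigroup property, Theorem \ref{intro3}~(2) is a consequence of the next result. The division of the line at $\pm\sqrt t/2$ in its proof is taken from \cite[Theorem 4.3]{HU}.

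\begin{theorem}
If $\mu$ has monotone tails, then $\mu*N(0,t)$ is unimodal for all large $t$.
\end{theorem}

\begin{proof}
Let $\mu$ be monotone outside $[-K,K]$, where $K>0$. Put $\phi_t(x)=e^{-x^2/(2t)}$ and $f_t=\phi_t*\mu$. The function $h(z)=(z^2-1)e^{-z^2/2}$ is bounded and uniformly continuous, so
\[
tf_t''(\sqrt t\,z)=\int_\R h\Bigl(z-\frac y{\sqrt t}\Bigr)d\mu(y)\longrightarrow h(z)
\]
uniformly in $z$ as $t\to\infty$. Hence $f_t$ is concave on $[-\sqrt t/2,\sqrt t/2]$ for large $t$. By symmetry it remains to show that $f_t'(x)\le0$ for all $x\ge\sqrt t/2$ when $t$ is large.

If $x>K$, the part of $\mu$ on $(-\infty,K]$ contributes at most $0$ to $f_t'(x)$. By \eqref{eq:Khin} with $r=K$, the remaining part contributes
\[
Q=\int_{(K,\infty)}\bigl(\phi_t(x-K)-\phi_t(x-y)\bigr)\,d\lambda(y).
\]
If $\lambda=0$ we are done. Otherwise fix $K<y_0<y_1$ with $\lambda([y_0,y_1])>0$, and let $x\ge\sqrt t/2\ge2y_1$. The integrand is non-positive for $y\le x$, and it is at most $\phi_t(x-K)$ for $y>x$. For $y\in[y_0,y_1]$ we have
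\[
\frac{\phi_t(x-y)}{\phi_t(x-K)}-1\ge\frac{(y-K)(2x-y-K)}{2t}\ge\frac{(y_0-K)x}{2t}\ge\frac{y_0-K}{8x}.
\]
Therefore
\[
Q\le\frac{\phi_t(x-K)}x\Bigl(x\lambda((x,\infty))-\frac{y_0-K}8\lambda([y_0,y_1])\Bigr).
\]
The density $\lambda((x,\infty))$ is non-increasing and integrable, so $x\lambda((x,\infty))\to0$ as $x\to\infty$. Thus $Q<0$ for all $x\ge\sqrt t/2$ once $t$ is large.
\end{proof}

Our upper and lower bounds for the classical time differ only in a short range of $\alpha$.

\begin{problem}
Determine the optimal time in Theorem \ref{thm:classical} for $1<\alpha<e^{8/15}$.
\end{problem}

\end{document}
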